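\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\cone}{\mathit{cone}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{center}
{\Large\bf The zero slice of the sphere spectrum\\[1mm] by general position}\\
\vskip 4mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
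\vskip 4mm
\tableofcontents

\subsection{Introduction}

Let $SH^{\eff}$ be the localizing subcategory of the motivic stable homotopy category of a field $k$ generated by the suspension spectra of smooth schemes, and let $T=\A^1/(\A^1-0)$. The subcategories $\Sigma^n_TSH^{\eff}$ form Voevodsky's slice filtration \cite{Open}. The zero slice of $E\in SH^{\eff}$ is characterized by a map $E\to s_0(E)$ whose cone lies in $\Sigma_TSH^{\eff}$ and whose target receives no nonzero maps from that subcategory. It plays the part of the bottom Postnikov section of a connective spectrum.

We give a short proof of the theorem of \cite{Zero} that, in characteristic zero, $s_0(\one)$ is the motivic Eilenberg-MacLane spectrum $H_\Z=(K_0,K_1,\dots)$. We also obtain the unstable form proved there: the suspended cone of $T^n\to K_n$ is $(n+1)$-thick, that is, built from smooth schemes with supports of codimension greater than $n$.

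The difficult step in \cite{Zero} is to show that the symmetric powers $\Sym^d(T^n)$, $d\ge2$, are $(n+1)$-thick. They are singular, and Voevodsky stratifies them by stabilizers and inducts on $d$, using quotient functors and twisted smash powers in equivariant motivic homotopy theory. Later studies of these spaces also go through their equivariant geometry \cite[\S5]{ABH}, \cite{Hu}. Levine \cite{Levine} proved the stable theorem over all perfect fields by means of the homotopy coniveau tower. Bachmann and Elmanto \cite{BE} found a short computation of $s_0(\one)$ assuming motivic infinite loop space theory, but they rely on Levine's work to identify the answer with motivic cohomology.

Our proof never examines the singularities. As a presheaf on smooth schemes, any scheme is the homotopy colimit of the smooth schemes mapping to it, and a group action puts all these maps in general position at once (Lemma \ref{move}). This allows us to project configurations of points in $\A^n$ to a line, whose symmetric powers are affine spaces. The difficult step then becomes a single cofibration sequence, (\ref{key}). We need no equivariant homotopy theory, rationality statements, framed correspondences, $K$-theory or resolution of singularities. Beyond elementary homotopy theory we quote three standard facts, all of which also underlie \cite{Zero}: homotopy purity, the representability of effective cycles by symmetric powers, and the weight zero cohomology represented by $H_\Z$. Characteristic zero is used for the second of these and to form centres of mass.

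The notion of thickness and the reduction to symmetric powers in Section \ref{EM} are Voevodsky's; we include the proofs. He also splits off the centre of mass, and he projects to a line to show that his open stratum is rational \cite[Lemma 4.5]{Zero}. Moving by a general element of a group is a classical device \cite{Kleiman}, \cite[\S1]{Bloch}. As far as I know, what is new is Lemma \ref{move} and its use in Section \ref{sym}.

\subsection{Thick spaces and general position}

A space is a simplicial presheaf on the category of smooth separated $k$-schemes of finite type. An equivalence, written $\simeq$, is an $\A^1$-weak equivalence \cite{MV}. In particular, a map is an equivalence if it is a weak equivalence on Nisnevich stalks, that is, on the henselizations of smooth schemes at their points. Any $k$-scheme $X$ of finite type, {\em singular or not}, is regarded as the space $\Hom(-,X)$.

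We write $\Sigma_s$ and $\Sigma_T$ for the smash products with the simplicial circle and with $T$. For $B\subset A$ we write $A/B$ for the pointed space $A_+/B_+$. Inclusions $C\subset B\subset A$ give a cofibration sequence $B/C\to A/C\to A/B$. For $Y$ closed in $X$ we have
\begin{equation}\label{susp}
\Sigma^n_T\bigl(X/(X-Y)\bigr)\simeq(\A^n\times X)/(\A^n\times X-0\times Y),
\end{equation}
because the natural map is bijective on local schemes.

\begin{definition}\label{thick}
The $c$-thick spaces form the smallest class of pointed spaces which is closed under equivalences and homotopy colimits and contains $X/(X-Y)$ whenever $X$ is smooth and $Y$ is closed, everywhere of codimension at least $c$.
\end{definition}

The cone of a map of $c$-thick spaces is $c$-thick. By (\ref{susp}), $\Sigma^n_T$ takes $c$-thick spaces to $(c+n)$-thick ones.

The definition in \cite{Zero} allows only filtered colimits and diagonals of simplicial objects, but it gives the same class. Indeed, the generators are closed under finite wedges, and wedging with a fixed space commutes with these two operations. So that class is closed under wedges, and every homotopy colimit is the diagonal of a simplicial object made of wedges.

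\begin{proposition}\label{stable}
If $k$ is perfect and $A$ is $c$-thick, then $\Sigma^\infty_TA$ lies in $\Sigma^c_TSH^{\eff}$.
\end{proposition}
\begin{proof}
It is enough to treat a generator $X/(X-Y)$, and we use induction on $\dim Y$, starting with $Y$ empty. Give $Y$ its reduced structure. Choose a nowhere dense closed subset $Y'\subset Y$ such that $Y-Y'$ is smooth and each of its components has trivial normal bundle. Consider the cofibration sequence
$$(X-Y')/(X-Y)\to X/(X-Y)\to X/(X-Y').$$
Homotopy purity \cite[\S3, Theorem 2.23]{MV} says that the first term is equivalent to the Thom space of the normal bundle of $Y-Y'$. This is a wedge of spaces $T^r\wedge V_+$ with $V$ smooth and $r\ge c$. The inductive hypothesis applies to the third term, and $\Sigma^c_TSH^{\eff}$ is closed under extensions.
\end{proof}

The next lemma replaces the smoothness of $X$ by a group action.

\begin{lemma}\label{move}
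Let the additive group $G=\A^r$ act on a $k$-scheme $X$ of finite type, and let $Y\subset X$ be closed. Suppose that for every $x\in X(\bar k)$ the closed subset $\{g: gx\in Y\}$ of $G_{\bar k}$ is empty or of codimension at least $c$. Then $X/(X-Y)$ is $c$-thick.
\end{lemma}
\begin{proof}
Let $W\subset G\times X$ be the open subscheme where $gx\notin Y$. The automorphism $(g,x)\mapsto(g,gx)$ carries $W$ to $G\times(X-Y)$. Since $G$ is contractible,
$$X/(X-Y)\simeq(G\times X)/W.$$

Let $I$ be (a skeleton of) the category of all morphisms $U\to X$ with $U$ smooth over $k$. For an $X$-scheme $E$ put $E_U=E\times_XU$. The map
$$\hocolim_{U\in I}E_U\to E$$
is a weak equivalence on sections over every smooth $S$. Indeed, $E(S)$ is discrete, and the fibre over $S\to E$ is the nerve of the category of factorizations $S\to U\to X$ of the composite $S\to E\to X$. This category has the initial object $U=S$. Taking $E=G\times X$ and $E=W$ and passing to cones, we get
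$$(G\times X)/W\simeq\hocolim_{U\in I}\,(G\times U)/W_U.$$

Now $G\times U$ is smooth. By hypothesis the complement of $W_U$ has codimension at least $c$ in the fibre over each $\bar k$-point of $U$, hence also in $G\times U$. So every term of this homotopy colimit is one of the generators in Definition \ref{thick}.
\end{proof}

\subsection{Symmetric powers of spheres}\label{sym}

From now on $k$ has characteristic zero. Let $\Sym^d(\A^n)$ be the quotient scheme of $(\A^n)^d$ by the symmetric group $S_d$. Its $\bar k$-points are the unordered $d$-tuples of points of $\bar k^n$. Let $o$ be the tuple $(0,\dots,0)$, and put
$$\Sym^d(T^n)=\Sym^d(\A^n)/(\Sym^d(\A^n)-o).$$
This is the restriction to smooth schemes of the symmetric power studied in \cite{Zero}.

\begin{theorem}\label{power}
If $n\ge1$ and $d\ge2$, then $\Sym^d(T^n)$ is $(n+1)$-thick.
\end{theorem}
\begin{proof}
Consider the scheme of tuples with sum zero,
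$$C_n=\{(z_1,\dots,z_d)\in(\A^n)^d: z_1+\dots+z_d=0\}/S_d.$$
Subtracting the centre of mass gives $\Sym^d(\A^n)\cong\A^n\times C_n$, with $o$ going to $(0,o)$. Thus $\Sym^d(T^n)\simeq\Sigma^n_T(C_n/(C_n-o))$ by (\ref{susp}), and we must show that $C_n/(C_n-o)$ is $1$-thick.

Linear maps $\A^n\to\A^m$ induce morphisms $C_n\to C_m$. The same holds in families, since the quotient by $S_d$ commutes with the product with a parameter scheme. Let $p:C_n\to C_1$ be induced by the first coordinate. The closed subset $Y=p^{-1}(o)$ consists of the tuples lying in the hyperplane $x_1=0$. We have a cofibration sequence
\begin{equation}\label{key}
(C_n-o)/(C_n-Y)\to C_n/(C_n-Y)\to C_n/(C_n-o),
\end{equation}
and it suffices to show that its first two terms are $1$-thick.

For the first term, let $\A^{n-1}$ act on $C_n-o$ through the shears
$$(x_1,\dots,x_n)\mapsto(x_1+a_2x_2+\dots+a_nx_n,\ x_2,\dots,x_n).$$
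A tuple other than $o$ contains a point $x\ne0$. A shear moving the tuple into $Y$ must satisfy $x_1+a_2x_2+\dots+a_nx_n=0$. The solutions $(a_2,\dots,a_n)$ form an affine hyperplane or the empty set. So Lemma \ref{move} applies to $Y-o\subset C_n-o$ with $c=1$.

For the second term, the homotopy $(x_1,tx_2,\dots,tx_n)$, $t\in\A^1$, does not change the value of $p$. It is therefore a deformation retraction of the pair $(C_n,C_n-Y)$ onto $(C_1,C_1-o)$. The elementary symmetric functions $e_2,\dots,e_d$ identify the latter pair with $(\A^{d-1},\A^{d-1}-0)$. Hence the second term is equivalent to $T^{d-1}$, which is $1$-thick because $d\ge2$.
\end{proof}

\begin{example}
For $d=2$ the scheme $C_n-o=(\A^n-0)/\pm1$ is smooth, and the first term of (\ref{key}) is $1$-thick by definition. For $d\ge3$ and $n\ge2$ it is singular at every tuple with a repeated point. This is where Lemma \ref{move} is needed.
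\end{example}

\subsection{Eilenberg-MacLane spaces and the zero slice}\label{EM}

For smooth $U$, the group $\Z_{tr}(X)(U)$ is freely generated by the integral closed subschemes of $U\times X$ which are finite and surjective over a component of $U$. We call its elements cycles. The space $K_n$ is the Nisnevich sheaf, pointed by zero, associated with the quotient presheaf
$$F=\Z_{tr}(\A^n)/\Z_{tr}(\A^n-0).$$
Graphs of morphisms give maps $T^n\to K_n$, and these are the levels of the unit $\one\to H_\Z$. We now deduce Theorems 6.1 and 6.6 of \cite{Zero} from Theorem \ref{power}, following the route taken there.

\begin{theorem}\label{unstable}
The space $\Sigma_s\cone(T^n\to K_n)$ is $(n+1)$-thick for every $n\ge1$.
\end{theorem}

The group $F(U)$ is free on those generators of $\Z_{tr}(\A^n)(U)$ which meet $U\times0$. Let $F^{\eff}\subset F$ be the image of the effective cycles, so that $F^{\eff}(U)$ is the free commutative monoid on the same set. Let $M$ be the sheaf associated with $F^{\eff}$.

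These descriptions pass to the limit to a henselization $U$ of a smooth scheme. An integral scheme finite over such a $U$ is local, so a generator meets $U\times0$ exactly when its closed fibre is supported at the origin. Thus the stalk of $M$ is
\begin{equation}\label{stalk}
M(U)=\{\text{effective cycles with closed fibre supported at }0\},
\end{equation}
and the class of an arbitrary effective cycle is obtained by discarding the components which do not have this property.

\begin{lemma}\label{group}
The map $M\to K_n$ is an equivalence for $n\ge1$.
\end{lemma}
\begin{proof}
Any presheaf $P$ is naturally equivalent to $P(-\times\Delta^\bullet)$, where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices \cite[\S2.3]{MV}. It therefore suffices to show that the stalk $A\to A'$ of
$$F^{\eff}(-\times\Delta^\bullet)\to F(-\times\Delta^\bullet)$$
at any henselization $U$ is a weak equivalence.

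The simplicial monoid $A$ is connected. Indeed, a vertex is a cycle $Z$ as in (\ref{stalk}), and its translates by $(t,0,\dots,0)$ form an edge from $Z$ to a cycle all of whose components are discarded. Since $A$ is connected and $A'$ is a simplicial group, both are the loop spaces of their classifying spaces \cite[Proposition 1.5]{Segal}. It remains to see that $BA\to BA'$ is a weak equivalence.

The map $B\mathbf N\to B\Z$ is a weak equivalence. By passing to finite products and filtered colimits, so is $BF^{\eff}(V)\to BF(V)$ for every smooth $V$. The map $BA\to BA'$ is obtained from these by filtered colimits and a diagonal.
\end{proof}

Let $M_d\subset M$ be the subsheaf of sets generated by the effective cycles of degree at most $d$. Its stalks consist of the cycles of degree at most $d$ in (\ref{stalk}). We use the following theorem of Suslin and Voevodsky \cite[Theorem 6.8]{SV}. In characteristic zero, taking fibres with their multiplicities gives a bijection, natural in the smooth scheme $U$, from the effective cycles of degree $d$ in $\Z_{tr}(\A^n)(U)$ to $\Hom(U,\Sym^d(\A^n))$.

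\begin{lemma}\label{graded}
For $d\ge1$, the resulting map $\Sym^d(\A^n)\to M_d$ induces an equivalence $\Sym^d(T^n)\to M_d/M_{d-1}$.
\end{lemma}
\begin{proof}
Let $U$ be a henselization. A morphism $U\to\Sym^d(\A^n)$ factors through the complement of $o$ exactly when it does not send the closed point to $o$. This means that the corresponding cycle has a component which is discarded, so that its class lies in $M_{d-1}(U)$. By (\ref{stalk}), the remaining morphisms correspond bijectively to the elements of $M_d(U)-M_{d-1}(U)$. Hence the map of quotients is defined and is bijective on stalks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Since $M_0$ is a point, Lemma \ref{graded} shows that $T^n\to M_1$ is an equivalence. By Lemma \ref{group}, the space in the theorem is then equivalent to $\Sigma_s(M/M_1)$, the filtered colimit of the spaces $\Sigma_s(M_d/M_1)$. The first of these is a point. For $d\ge2$, Lemma \ref{graded} and the Puppe sequence of $M_{d-1}/M_1\subset M_d/M_1$ give a cofibration sequence
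$$\Sym^d(T^n)\to\Sigma_s(M_{d-1}/M_1)\to\Sigma_s(M_d/M_1).$$
By Theorem \ref{power} and induction, every $\Sigma_s(M_d/M_1)$ is $(n+1)$-thick. So is their colimit.
\end{proof}

\begin{theorem}\label{slice}
Over any field of characteristic zero, the unit $\one\to H_\Z$ identifies $H_\Z$ with $s_0(\one)$.
\end{theorem}
\begin{proof}
A $T$-spectrum is the homotopy colimit of the desuspended suspension spectra of its levels. In particular,
$$\cone(\one\to H_\Z)\simeq\hocolim_{n\ge1}\,\Sigma_T^{-n}\Sigma^\infty_T\cone(T^n\to K_n).$$
The subcategory $\Sigma_TSH^{\eff}$ is closed under $\Sigma_s^{-1}$, so it contains each term by Theorem \ref{unstable} and Proposition \ref{stable}. Hence it contains the cone of the unit.

It remains to recall why there are no nonzero maps from $\Sigma_TSH^{\eff}$ to $H_\Z$, a fact which \cite{Zero} takes as known. By the cancellation theorem \cite{Cancel}, $H_\Z$ represents motivic cohomology. In weight zero this says that, for smooth $X$,
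$$\Hom(\Sigma^\infty_TX_+,\Sigma^i_sH_\Z)=
\begin{cases}\Z^{\pi_0(X)}&i=0,\\ 0&i\ne0.\end{cases}$$
Restriction from $\A^1\times X$ to $(\A^1-0)\times X$ is an isomorphism on these groups. So all maps $\Sigma_T\Sigma^\infty_TX_+\to\Sigma^i_sH_\Z$ vanish, and their sources generate $\Sigma_TSH^{\eff}$.
\end{proof}

\begin{remark}
Over a perfect field of positive characteristic our proof of Theorem \ref{power} does not apply, but the method still shows that $H_\Z$ lies in $SH^{\eff}$. Replace $\Sym^d(\A^n)$ by the presheaf $X$ of effective cycles of degree $d\ge1$, and the complement of $o$ by the subpresheaf $X^\circ$ of cycles with no fibre supported at the origin. A fibre is supported at the origin exactly when each coordinate has characteristic polynomial $t^d$ on it. So $X^\circ$ pulls back to an open subscheme along every $U\to X$, and the proof of Lemma \ref{move} applies to the action of $\A^n$ on $X$ by translations. At most one translation moves a given geometric fibre to the origin, so $X/X^\circ$ is $n$-thick. Lemmas \ref{group} and \ref{graded} hold with the same proofs. As above it follows that $\Sigma_sK_n$ is $n$-thick and that $H_\Z\in SH^{\eff}$. This effectivity is the input for which \cite[Remark 4.2]{BE} refers to the work of Voevodsky and Levine.
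\end{remark}

\end{document}
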